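\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fo}{\mathcal{O}^+}
\newcommand{\oor}{\overline{r}}
\newcommand{\ur}{\underline{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dimB}{\dim_{\mathrm{B}}}
\newcommand{\dimM}{\dim_{\mathrm{M}}}
\newcommand{\dimbe}{\dim_{\mathrm{Be}}}

\title[Reverse iterated function systems: a short proof]{Reverse Iterated Function Systems: A Short Proof of the Dimension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
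In 2026, Miao and Xu determined the mass and Beurling dimensions of all forward orbits of a finite family $\F$ of expanding affine maps of $\R$. Whenever one of these dimensions is finite, it is the growth exponent $d_\F$ of the generated semigroup, and $d_\F$ lies between the box-counting and similarity dimensions of the dual attractor.

We give a short, self-contained proof of the whole theorem. Both dimension formulas follow from one pair of counting inequalities that holds for every starting point. The symbolic coding, the decomposition of orbits and the case analysis of the original proof are not needed. The same argument covers invariant sets, and shows that $d_\F$ equals the dimension of the dual attractor as soon as one orbit is uniformly locally finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and setting}
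A finite family of contractions of $\R$ has a compact attractor \cite{Hutchinson}, whose dimensions describe it at small scales. A finite family of expansions typically has unbounded orbits, which are measured by counting points in long intervals. This note concerns an affine \emph{reverse iterated function system} (RIFS)
\begin{equation}\label{system}
\F=\{f_i(x)=r_ix+b_i\}_{i=1}^m,\qquad r_i,b_i\in\R,\quad |r_i|>1.
\end{equation}
Write $G^*(\F)$ for the semigroup it generates; two compositions are the same element if they agree as maps. The \emph{forward orbit} of $a\in\R$ is $\fo_\F(a)=\{g(a):g\in G^*(\F)\}$. The inverse maps form the \emph{dual system} $\F^{-1}$. Its attractor $K=K(\F^{-1})$ is the nonempty compact set with $K=\bigcup_i f_i^{-1}(K)$, and its similarity dimension $s$ solves $\sum_i|r_i|^{-s}=1$.

Put $B(x,R)=[x-R,x+R]$. A set $E\subseteq\R$ is \emph{locally finite} if $\#(E\cap B(0,R))<\infty$ for all $R>0$, and \emph{uniformly locally finite} if $\sup_x\#(E\cap B(x,R))<\infty$ for all $R>0$. The \emph{mass dimension} \cite{BT} and the \emph{Beurling dimension} \cite{CKS} of a nonempty set $E$ are
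\[
\dimM E=\lim_{R\to\infty}\frac{\log\#(E\cap B(0,R))}{\log R},\qquad
\dimbe E=\limsup_{R\to\infty}\,\sup_{x\in\R}\frac{\log\#(E\cap B(x,R))}{\log R},
\]
the first being defined when the limit exists in $[0,\infty]$.

Strichartz \cite{Strichartz} introduced RIFSs and computed the mass dimension for non-overlapping homogeneous systems on $\Z$. Allen, Cruttwell, Hare and R\"onning \cite{ACHR} allowed the ratios to be different powers of one base, and Deng \cite{Deng} allowed overlaps of finite type. In number theory, upper bounds for orbit counts go back to Erd\H{o}s (see \cite[Theorem 8]{KR} and \cite{Lagarias}), and Shamazov and Talambutsa \cite{ST} proved lower bounds for certain free semigroups. For contractions, the growth rate of the number of distinct maps appears in Zerner's work on the weak separation property \cite{Zerner}.

Miao and Xu \cite{MX} found the mass and Beurling dimensions for every system \eqref{system}, with no assumption on overlaps. They later showed that the analogous formulas fail for planar self-affine systems \cite{MX2}. The proof in \cite{MX} is the only earlier proof of their theorem that we know.

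\subsection{Main results}
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Miao and Xu {\cite[Theorems 1.1 and 4.1]{MX}}]\label{main}
For every system \eqref{system}, both the limit
\[
d_\F=\lim_{R\to\infty}\frac{\log\#\{g\in G^*(\F):|g'|\le R\}}{\log R}
\]
and the box-counting dimension $\dimB K(\F^{-1})$ exist, and
\[
\dimB K(\F^{-1})\le d_\F\le s.
\]
Moreover, the following hold for each $a\in\R$.
\begin{enumerate}[(i)]
\item If $\fo_\F(a)$ is locally finite, then $\dimM\fo_\F(a)=d_\F$. If not, then $\dimM\fo_\F(a)=\infty$.
\item If $\fo_\F(a)$ is uniformly locally finite, then $\dimbe\fo_\F(a)=d_\F\le1$. If not, then $\dimbe\fo_\F(a)=\infty$.
\end{enumerate}
\end{theorem}

The only results we quote in the proof are Hutchinson's theorem on attractors and Fekete's lemma on subadditive sequences.

The argument has two further consequences. It applies directly to invariant sets (Corollary \ref{invariant}), which in \cite{MX} are first decomposed into orbits. It also improves the bound $d_\F\le1$ in (ii) to the identity $d_\F=\dimB K(\F^{-1})$ (Corollary \ref{dual}). In \cite[Corollary 4.17]{MX} this identity is deduced from Hochman's theorem \cite{Hochman}, under the stronger assumption that some orbit is uniformly discrete and has finite overlaps.

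\subsection{Ideas of the proofs and organization}
Most of the work in the original proof goes into the upper bound in (i). There the slope of $g$ is bounded in terms of $|g(a)|$, which requires $a\notin K$. An infinite locally finite orbit with $a\in K$ is then reduced to finitely many orbits starting outside $K$, using the admissible coding and the exit decomposition of \cite[Section 2]{MX}. One-point orbits form a third case.

We never bound the slope of $g$. We write $g=u\circ v$ with $|u'|$ just above $R$ and count the possible \emph{points} $v(a)$. If $g(a)\in B(x,R)$, then $v(a)$ lies within distance $1$ of $u^{-1}(x)$. Miao and Xu use this factorization for the existence of $d_\F$ and for the Beurling dimension \cite[Lemma 4.4 and Theorem 4.11]{MX}, where they take a supremum over all positions of $u^{-1}(x)$. The simplification comes from keeping the position: for $x=0$, the points $u^{-1}(x)$ stay in a fixed bounded set. Local finiteness therefore gives the upper bound in (i) at once, wherever the orbit starts. For the lower bound we keep their device of counting slopes \cite[Lemma 4.8 and Theorem 4.10]{MX}; maps of equal slope serve the same purpose in \cite{ST}.

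In \cite{MX}, the bounds on $d_\F$ use cut sets, a count of the vertices of a tree, and a quoted theorem for the existence of $\dimB K$. We count instead the maps whose inverse images of a fixed interval are disjoint. This count is supermultiplicative and is at most the number of all maps, so the existence of $\dimB K$ and the bound $\dimB K\le d_\F$ come together. Iterating disjoint small copies of an attractor is an idea of Falconer \cite{Falconer}, and our proof of $d_\F\le s$ is a form of Erd\H{o}s's estimate.

Section \ref{sec_prelim} chooses coordinates and records the factorization. Section \ref{sec_proof} proves Theorem \ref{main}. Section \ref{sec_further} contains the two corollaries and is not needed for the theorem.

\section{Normalization and factorization}\label{sec_prelim}

Let $\ur=\min_i|r_i|$ and $\oor=\max_i|r_i|$. Adjoin the identity by setting $G=G^*(\F)\cup\{\id\}$, and for $R\ge1$ put
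\[
G_R=\{g\in G:|g'|\le R\},\qquad L(R)=1+\frac{\log R}{\log\ur}.
\]
If a composition of $n\ge0$ generators belongs to $G_R$, then $\ur^n\le R$, so $n$ takes at most $L(R)$ values. In particular $G_R$ is finite. Its cardinality exceeds the count in Theorem \ref{main} by one, which does not affect $d_\F$.

Fix $a\in\R$. An affine change of coordinate preserves slopes, and it preserves all the dimensions and finiteness properties in Theorem \ref{main}. By moving the fixed point of $f_1$ to the origin and then rescaling, we may assume that
\[
b_1=0,\qquad |b_i|\le|r_i|-1\quad(1\le i\le m),\qquad |a|\le1.
\]
Then each $f_i^{-1}$ maps $I=[-1,1]$ into itself, so $K\subseteq I$. Also $0\in K$, since $f_1^{-1}$ fixes $0$. Hence
\begin{equation}\label{trap}
g^{-1}(0)\in K\subseteq I\qquad\text{and}\qquad g^{-1}(I)\subseteq I\qquad(g\in G).
\end{equation}

\begin{lemma}\label{cut}
Let $R\ge1$.
\begin{enumerate}[(i)]
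\item Every $g\in G$ equals $u\circ v$ for some $u\in G_{\oor R}$ and $v\in G$ such that $|u'|\ge R$ or $v=\id$.
\item Every $x\in K$ lies in $u^{-1}(K)$ for some $u\in G_{\oor R}$ with $|u'|\ge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $g=f_{i_1}\circ\cdots\circ f_{i_n}$ and let $u$ be the shortest initial segment with $|u'|\ge R$. If there is none, let $u=g$. For (ii), each point of $K$ is sent into $K$ by some $f_i$. Starting at $x$, apply such maps until their composition $u$ first satisfies $|u'|\ge R$. In both cases $|u'|\le\oor R$, because one generator multiplies the absolute slope by at most $\oor$.
\end{proof}

We use Fekete's lemma \cite{Fekete} in the following form.

\begin{lemma}[Fekete]\label{fekete}
Let $\phi:[1,\infty)\to[1,\infty)$ be nondecreasing. Suppose that $\phi(RT)\le\phi(R)\phi(T)$ for all $R,T\ge1$, or that $\phi(RT)\ge\phi(R)\phi(T)$ for all $R,T\ge1$. Then $\log\phi(R)/\log R$ has a limit in $[0,\infty]$ as $R\to\infty$.
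\end{lemma}

Along $R=2^n$ this is the usual statement for the subadditive sequence $\pm\log\phi(2^n)$, and monotonicity extends it to all $R$.

\section{Semigroup growth and orbit dimensions}\label{sec_proof}

\subsection{The exponent \texorpdfstring{$d_\F$}{dF} and its bounds}

\begin{lemma}\label{growth}
The limit $d_\F$ exists, and $d_\F\le s$.
\end{lemma}

\begin{proof}
If $g\in G_{\oor RT}$ with $R,T\ge1$, then the factor $v$ in Lemma \ref{cut}(i) belongs to $G_{\oor T}$. Thus $\phi(R)=\#G_{\oor R}$ satisfies $\phi(RT)\le\phi(R)\phi(T)$, and $d_\F$ exists by Lemma \ref{fekete}.

For each $n$, the numbers $|r_{i_1}\cdots r_{i_n}|^{-s}$ sum to $1$ over all words $i_1\ldots i_n$, so at most $R^s$ of these words have $|r_{i_1}\cdots r_{i_n}|\le R$. Hence $\#G_R\le L(R)R^s$ and $d_\F\le s$.
\end{proof}

Let $P(R)$ be the largest size of a set $A\subseteq G_R$ for which the intervals $g^{-1}(I)$, $g\in A$, are pairwise disjoint. The function $P$ is nondecreasing, and $1\le P(R)\le\#G_R$.

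\begin{lemma}\label{box}
The box-counting dimension of $K$ exists, and
\[
\dimB K=\lim_{R\to\infty}\frac{\log P(R)}{\log R}\le d_\F.
\]
\end{lemma}

\begin{proof}
Let $A$ and $A'$ attain $P(R)$ and $P(T)$. The intervals
\[
(h\circ g)^{-1}(I)=g^{-1}\bigl(h^{-1}(I)\bigr)\subseteq g^{-1}(I),\qquad (g,h)\in A\times A',
\]
are pairwise disjoint, so $P(RT)\ge P(R)P(T)$. The limit exists by Lemma \ref{fekete}, and it is at most $d_\F$ because $P(R)\le\#G_R$.

Recall that $\dimB K=\lim_{\delta\to0}\log\Pi(\delta)/\log(1/\delta)$, where $\Pi(\delta)$ is the largest number of disjoint intervals $B(x,\delta)$ with $x\in K$. It therefore suffices to check that
\[
P(1/\delta)\le\Pi(\delta)\le P(2\oor/\delta)\qquad(0<\delta\le1).
\]
For $g\in G_{1/\delta}$, the interval $g^{-1}(I)$ contains $B(g^{-1}(0),\delta)$, which is centered in $K$ by \eqref{trap}. This gives the first inequality. For $x\in K$, Lemma \ref{cut}(ii) gives $u\in G_{2\oor/\delta}$ such that $u^{-1}(I)$ contains $x$ and has length at most $\delta$. Thus $B(x,\delta)$ contains $u^{-1}(I)$, which gives the second.
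\end{proof}

\subsection{Mass and Beurling dimensions}

Adding one point to the orbit changes neither its dimensions nor its finiteness properties, so we work with
\[
E=\{g(a):g\in G\}=\fo_\F(a)\cup\{a\},\qquad N(x,R)=\#\bigl(E\cap B(x,R)\bigr)\in[0,\infty].
\]

\begin{lemma}\label{count}
For all $R\ge1$ and $x\in\R$,
\begin{align}
N(0,2R)&\ge L(R)^{-m}\,\#G_R,\label{lower}\\
N(x,R)&\le\sum_{u\in G_{\oor R}}\Bigl(1+N\bigl(u^{-1}(x),1\bigr)\Bigr).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
A map $g\in G_R$ is determined by its slope and its value at $a$. The slope is a product $r_1^{k_1}\cdots r_m^{k_m}$, with at most $L(R)$ choices for each $k_i$. The value lies in $E\cap B(0,2R)$, since $|g(a)|=|g'|\,|a-g^{-1}(0)|\le2R$ by \eqref{trap}. This proves \eqref{lower}.

Now let $g\in G$ satisfy $g(a)\in B(x,R)$, and write $g=u\circ v$ as in Lemma \ref{cut}(i). Then $g(a)=u(y)$ with $y=v(a)\in E$. If $v=\id$, then $y=a$. Otherwise $|u'|\ge R$, and $y\in B(u^{-1}(x),1)$. Counting the pairs $(u,y)$ proves \eqref{upper}.
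\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{growth} and \ref{box}, only (i) and (ii) remain. From \eqref{lower},
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\frac{\log N(0,R)}{\log R}\ge d_\F.
\end{equation}

(i) Since $u^{-1}(0)\in I$ for all $u\in G$, taking $x=0$ in \eqref{upper} gives
\[
N(0,R)\le\bigl(1+N(0,2)\bigr)\,\#G_{\oor R}.
\]
If $E$ is locally finite, then $N(0,2)<\infty$, and together with \eqref{liminf} this gives $\dimM E=d_\F$. If not, then $N(0,R)=\infty$ for all large $R$, so $\dimM E=\infty$.

(ii) Put $Q=\sup_xN(x,1)$. By \eqref{upper},
\[
\sup_xN(x,R)\le(1+Q)\,\#G_{\oor R}.
\]
If $E$ is uniformly locally finite, then $Q<\infty$, and together with \eqref{liminf} this gives $\dimbe E=d_\F$. In this case $N(0,R)\le Q\lceil R\rceil$, so \eqref{liminf} also gives $d_\F\le1$. If $E$ is not uniformly locally finite, then $\sup_xN(x,R)=\infty$ for all large $R$, so $\dimbe E=\infty$.
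\end{proof}

\section{Invariant sets and the dual attractor}\label{sec_further}

A nonempty set $E\subseteq\R$ is \emph{invariant} if $E=\bigcup_if_i(E)$. We first recover \cite[Corollary 4.2]{MX}.

\begin{corollary}\label{invariant}
Parts (i) and (ii) of Theorem \ref{main} hold with any invariant set in place of $\fo_\F(a)$.
\end{corollary}

\begin{proof}
Let $E$ be invariant. Choose $a\in E$, normalize as in Section \ref{sec_prelim}, and let $N(x,R)$ now count the points of this set $E$. It suffices to verify \eqref{lower} and \eqref{upper}, since the proof of (i) and (ii) used nothing else about $E$.

The set $E$ contains $\{g(a):g\in G\}$, so \eqref{lower} holds. Given $z\in E\cap B(x,R)$, write $z=f_{i_1}(z_1)$, $z_1=f_{i_2}(z_2)$, and so on, with every $z_k\in E$. Stop when $u=f_{i_1}\circ\cdots\circ f_{i_k}$ first satisfies $|u'|\ge R$. Then $z=u(z_k)$ with $u\in G_{\oor R}$ and $z_k\in E\cap B(u^{-1}(x),1)$, so \eqref{upper} holds.
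\end{proof}

\begin{corollary}\label{dual}
If $\fo_\F(a)$ is uniformly locally finite, then
\[
\dimM\fo_\F(a)=\dimbe\fo_\F(a)=d_\F=\dimB K(\F^{-1}).
\]
\end{corollary}

\begin{proof}
Use the notation of Section \ref{sec_proof}, and put $C=\sup_xN(x,2)<\infty$. The maps in $G_R$ have at most $L(R)^m$ different slopes, so some slope $r$ is shared by a set $A\subseteq G_R$ with $\#A\ge L(R)^{-m}\#G_R$. The values $g(a)$, $g\in A$, are distinct points of $E$, and
\[
g^{-1}(I)=B\Bigl(a-\frac{g(a)}{r},\frac1{|r|}\Bigr)\qquad(g\in A).
\]
For $g,h\in A$, the intervals $g^{-1}(I)$ and $h^{-1}(I)$ thus meet only if $|g(a)-h(a)|\le2$. Each of these intervals meets at most $C$ of them, counting itself. Choosing disjoint ones greedily gives
\[
P(R)\ge C^{-1}L(R)^{-m}\,\#G_R.
\]
Hence $\dimB K\ge d_\F$ by Lemma \ref{box}, and Theorem \ref{main} gives the rest.
\end{proof}

The Hausdorff and box-counting dimensions of a self-similar set agree \cite{Falconer}, so the common value in Corollary \ref{dual} is also the Hausdorff dimension of $K(\F^{-1})$.

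\end{document}
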